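\documentclass[letterpaper,12pt]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{Recovery of a bounded measurable anisotropic conductivity from a boundary patch under a prescribed nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse boundary value problem for the equation $\nabla\cdot(\gamma\nabla u+|\nabla u|^{p-2}\nabla u)=0$, $p\neq2$, in any dimension $n\geq2$, where the symmetric, uniformly elliptic matrix $\gamma$ is only assumed to be measurable. We prove that Neumann data on an arbitrarily small open part of the boundary determine $\gamma$ everywhere, with no gauge. If the domain is convex, or planar and simply connected, the Dirichlet data can be supported in the same part of the boundary. With full data we give a reconstruction formula. Uniqueness was previously known for smooth $\gamma$, full data, and $n\geq3$.
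\end{abstract}

\section{Introduction}\label{introduction}

Throughout, $\dom\subset\R^n$, $n\geq2$, is a bounded connected open set with smooth boundary and outer unit normal $\nu$. An elliptic boundary value problem
\begin{equation*}
\left\{\begin{array}{l}\nabla\cdot (a(x,\nabla u)\nabla u)=0,\\[5pt] u|_{\pr\dom}=f,\end{array}\right.
\end{equation*}
has a Dirichlet-to-Neumann map $f\mapsto\nu\cdot a\nabla u|_{\pr\dom}$, and Calder\'on's problem \cite{Ca} is to find $a$ from this map. For a scalar coefficient $a=\gamma(x)$, uniqueness holds in dimension $n\geq3$ if $\gamma$ is smooth \cite{SyUh} or Lipschitz \cite{CaRo}, and in the plane if $\gamma$ is bounded and measurable \cite{AsPa}. The preprint \cite{OA2} announces that it fails for bounded measurable scalar conductivities in dimension three.

A matrix valued $\gamma(x)$ can at best be determined up to a diffeomorphism fixing the boundary, an observation due to Tartar (see \cite{KoVo}). Uniqueness in this sense is known in the plane \cite{AsLaPa} and for a class of real analytic coefficients \cite{LeeUh}. It has recently been announced in \cite{OA1} for smooth coefficients in dimension $n\geq3$, with measurements on one boundary patch.

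For nonlinear equations the usual tool is repeated linearization with respect to the boundary data, which goes back to \cite{Is}. It has given partial data results for scalar coefficients in \cite{KrUh}, \cite{KiKrUh}, among others. For the weighted $p$-Laplace equation, a smooth scalar weight is determined by full data in the plane \cite{CarFe} and, by the recent preprint \cite{QXZZ}, also when $n\geq 3$. The authors of \cite{QXZZ} report that Colbrook obtained the same result independently; see also \cite{LinLin}. Scalar coefficients in equations with two terms of different homogeneity are recovered from full data in \cite{CarKa}, \cite{CarZi}.

This paper concerns the anisotropic model of C\^arstea \cite{Car},
\begin{equation}\label{eq}
\left\{\begin{array}{l}\nabla\cdot (\gamma(x)\nabla u+|\nabla u|^{p-2}\nabla u)=0,\\[5pt] u|_{\pr\dom}=f,\end{array}\right.
\end{equation}
where $p\in(1,2)\cup(2,\infty)$ is fixed. By a \emph{conductivity} we mean a measurable, real, symmetric matrix function $\gamma$ such that $c_0I\leq\gamma\leq c_0^{-1}I$ a.e.\ in $\dom$, for some $c_0>0$. Let $q=\max(2,p)$. For $f\in C^\infty(\pr\dom)$, the problem \eqref{eq} has exactly one weak solution $u_f\in W^{1,q}(\dom)$, the minimizer in the strictly convex problem
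\begin{equation}\label{eq-energy}
E_\gamma(f)=\min_{u|_{\pr\dom}=f}\int_\dom\Big(\frac12\nabla u\cdot\gamma\nabla u+\frac1p|\nabla u|^p\Big)\dd x.
\end{equation}
Its Neumann data is the distribution on $\pr\dom$ given by
\begin{equation*}
\langle\Lambda_\gamma(f),g\rangle=\int_\dom\big(\gamma\nabla u_f+|\nabla u_f|^{p-2}\nabla u_f\big)\cdot\nabla\tilde g\dd x,
\end{equation*}
where $\tilde g$ is any smooth extension of $g$. The main theorem of \cite{Car} states that, when $n\geq3$ and $\gamma$ is smooth, $\gamma$ can be computed from the full map $\Lambda_\gamma$. This is the strongest result on \eqref{eq} with matrix valued $\gamma$ that we know of. We remove the restrictions on dimension and smoothness, and we localize the measurements.

Call $v$ a \emph{noncritical solution} in $\dom$ if $v\in C^\infty(\overline\dom)$, $\nabla\cdot(|\nabla v|^{p-2}\nabla v)=0$, and $\nabla v\neq0$ on $\overline\dom$. The function $x_1$ is one, whatever $\dom$ is. Our main result is the following.

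\begin{thm}\label{thm-main}
Let $\Gamma\subset\pr\dom$ be open and nonempty, and let $f_0$ be the trace of one noncritical solution, for instance $f_0=x_1|_{\pr\dom}$. If two conductivities satisfy
\begin{equation}\label{eq-data}
\Lambda_{\gamma_1}(t(f_0+g))|_\Gamma=\Lambda_{\gamma_2}(t(f_0+g))|_\Gamma,\quad\forall t>0,\ g\in C_c^\infty(\Gamma),
\end{equation}
then $\gamma_1=\gamma_2$ a.e.\ in $\dom$.
\end{thm}

Thus nothing is measured outside $\Gamma$, and the voltage there is a multiple of one fixed function. For many domains that function can be zero.

\begin{thm}\label{thm-local}
Let $\Gamma\subset\pr\dom$ be open and nonempty. Assume that $\dom$ is star-shaped with respect to a point of $\Gamma$ (which is always so if $\dom$ is convex), or that $n=2$ and $\dom$ is simply connected. If two conductivities satisfy $\Lambda_{\gamma_1}(f)|_\Gamma=\Lambda_{\gamma_2}(f)|_\Gamma$ for all $f\in C_c^\infty(\Gamma)$, then $\gamma_1=\gamma_2$ a.e.\ in $\dom$.
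\end{thm}

The proofs of these two theorems are not constructive. With full data there is a formula.

\begin{thm}\label{thm-formula}
For every $n\geq2$ and every conductivity $\gamma$, the Fourier transform of $\gamma$ is obtained from $\Lambda_\gamma$ by formulas \eqref{eq-E}, \eqref{eq-limit}, \eqref{eq-invert} and \eqref{eq-Fourier} below.
\end{thm}

The nonlinear term therefore removes more than the diffeomorphism invariance. It gives uniqueness in the class of coefficients in which, according to \cite{OA2}, even the scalar linear problem with full data is not uniquely solvable. Symmetry of $\gamma$, which is implicit in \cite{Car}, cannot be dropped when $n\geq 3$: adding a compactly supported, antisymmetric, divergence free matrix does not change $\Lambda_\gamma$. We do not know whether Theorem \ref{thm-local} holds for every domain. Its geometric hypothesis serves only to produce a noncritical solution which vanishes on $\pr\dom\setminus\Gamma$. The announced results of \cite{OA1}, \cite{OA2} are not used in this paper.

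The proof starts as in \cite{Car}, \cite{CarZi}, in the regime where the nonlinear term dominates. There the data give the integrals $\int_\dom\nabla v\cdot\gamma\nabla v\dd x$, with $v$ a $p$-harmonic function. We obtain them by a variational argument that needs no regularity of $\gamma$. Linearizing at a noncritical solution, and using the auxiliary function $R$ of \cite{Car}, we arrive at a linearized Calder\'on problem with partial data, whose background is real analytic even though $\gamma$ is rough.

For a \emph{scalar} unknown, this linearized problem was solved for the Laplacian in \cite{DKSU}, by combining a local vanishing theorem with Runge approximation. Analytic WKB methods were brought to it in \cite{SjUh}, and general analytic backgrounds are treated in \cite{BuLiUh}. We follow the same local-to-global plan. These results do not apply to a matrix unknown, since for any single background the linearized anisotropic problem has an infinite dimensional kernel. We use $n(n+1)/2$ backgrounds at once, and the difficulty is that each has its own eikonal equation. The main new step is to work with functions $\Phi(x,y)$ that solve the linearized equation in each variable, in place of products of two solutions. Their phases can be made to agree on the diagonal $x=y$ for all the backgrounds, much as a weight is polarized in the construction of Bergman kernels \cite{BeBeSj}. The amplitudes can then be combined to produce any polynomial matrix times one real exponential.

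Section \ref{linearization} treats the linearization of the $p$-Laplace equation, and section \ref{asymptotics} the asymptotics of the data. Section \ref{special} constructs two sets of special solutions, the first of which proves Theorem \ref{thm-formula}. Theorems \ref{thm-main} and \ref{thm-local} are proved in sections \ref{proof-main} and \ref{proof-local}.

\section{Linearization of the $p$-Laplace equation}\label{linearization}

We write $a\odot b=\frac12(a\otimes b+b\otimes a)$ and $M:N=\sum M_{ij}N_{ij}$. All products are bilinear, also for complex arguments. For $\xi\neq0$ let $A(\xi)$ and $B(\xi)$ be the second and third derivatives of $|\xi|^p/p$. Then
\begin{equation*}
A(\xi)=|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big)
\end{equation*}
is positive definite, and $B(\xi)$ is a symmetric 3-tensor. We denote by $B:M$ the vector $\sum_{j,k}B_{ijk}M_{jk}$ and by $B\cdot w$ the matrix $\sum_kB_{ijk}w_k$.

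Let $v$ be a noncritical solution in a smooth bounded domain $D$, with trace $f$, and put
\begin{equation*}
A=A(\nabla v),\quad B=B(\nabla v),\quad L=\nabla\cdot A\nabla.
\end{equation*}
The operator $L$ is the derivative at $v$ of the $p$-Laplacian, and its Dirichlet problem is uniquely solvable in $C^{2,\alpha}(\overline D)$ \cite[Theorem 6.14]{GiTru}. By the implicit function theorem, for $g$ small in $C^{2,\alpha}(\pr D)$ the $p$-harmonic function $v^g$ with trace $f+g$ has no critical points, and it depends smoothly on $g$ in $C^{2,\alpha}(\overline D)$. If $g$ is smooth, then $v^g$ is smooth on $\overline D$ by Schauder theory. Noncritical solutions satisfy an analytic elliptic equation, so they are real analytic in $D$ \cite{Mo}.

The derivative of $v^g$ at $g=0$ in a direction $g_i$ is the solution of $LV_i=0$, $V_i|_{\pr D}=g_i$. The second derivative in directions $g_1,g_2$ is the solution of
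\begin{equation}\label{eq-Y}
LY=-\nabla\cdot(B:\nabla V_1\otimes\nabla V_2),\quad Y|_{\pr D}=0.
\end{equation}
For a symmetric matrix $h\in L^\infty(D)$ define
\begin{equation*}
Q_h(f)=\int_Dh:\nabla v_f\otimes\nabla v_f\dd x,
\end{equation*}
where $v_f$ is the $p$-harmonic function with trace $f$. At the trace of a noncritical solution $v$ we then have
\begin{align}
Q_h'(f)[g_1]&=2\int_Dh:\nabla v\otimes\nabla V_1\dd x,\label{eq-Q1}\\
Q_h''(f)[g_1,g_2]&=2\int_Dh:(\nabla V_1\otimes\nabla V_2+\nabla v\otimes\nabla Y)\dd x.\label{eq-Q2}
\end{align}

To have analytic backgrounds across a part of $\Gamma$, we enlarge the domain.

\begin{lem}\label{lem-bump}
Let $\Gamma$ and $f_0$ be as in Theorem \ref{thm-main}. There are a smooth bounded connected domain $D\supset\dom$, a compact set $\Gamma_0\subset\Gamma$, and a noncritical solution $v_*$ in $D$ such that $D\setminus\overline\dom$ is connected, $\Sigma:=\pr D\setminus\overline\dom$ is nonempty, $\pr\dom\setminus\Gamma_0\subset\pr D$, and $v_*=f_0$ on $\pr\dom\setminus\Gamma_0$.
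\end{lem}

\begin{proof}
Take $0\leq\beta\in C_c^\infty(\Gamma)$ with $\{\beta>0\}$ nonempty and connected, and put $\Gamma_0=\supp\beta$. Extend $\beta\nu$ to a vector field $X\in C_c^\infty(\R^n;\R^n)$, and let $F_\delta=\mathrm{id}+\delta X$. For small $\delta>0$ the domain $D=F_\delta(\dom)$ has the stated geometric properties. The pullback by $F_\delta$ of the $p$-Laplace equation in $D$ is an equation in $\dom$ that depends smoothly on $\delta$. By the implicit function theorem it has a solution $w_\delta$ with trace $f_0$, which is close in $C^{2,\alpha}(\overline\dom)$ to the given noncritical solution. Take $v_*=w_\delta\circ F_\delta^{-1}$.
\end{proof}

For a noncritical solution $v$ in this domain $D$, let $\mathcal H$ be the space of solutions of $LV=0$ with trace in $C_c^\infty(\Sigma)$. Let $G$ be the inverse of $L$ with zero Dirichlet condition. The next lemma is the standard duality form of Runge approximation.

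\begin{lem}\label{lem-Runge}
\emph{(a)} Let $U\subset D$ be a connected open set containing $D\setminus\overline\dom$. Suppose $F\in L^2(D;\R^n)$ vanishes in $U$ and $\int_DF\cdot\nabla V\dd x=0$ for all $V\in\mathcal H$. Then the solution $Z\in H_0^1(D)$ of $LZ=-\nabla\cdot F$ vanishes in $U$, and $\int_DF\cdot\nabla G\varphi\dd x=0$ for all $\varphi\in C_c^\infty(U)$.

\emph{(b)} For each $x_0\in D$ we have $\{\nabla V(x_0):V\in\mathcal H\}=\R^n$.
\end{lem}

\begin{proof}
(a) The function $Z$ is smooth up to $\Sigma$. For $V\in\mathcal H$ we have $\int_DA\nabla Z\cdot\nabla V\dd x=0$, and therefore
\begin{equation*}
\int_\Sigma(\nu\cdot A\nabla Z)V\dd S=\int_D(A\nabla Z+F)\cdot\nabla V\dd x=0.
\end{equation*}
So the Cauchy data of $Z$ vanish on $\Sigma$. Extend $A$ smoothly and $Z$ by zero across $\Sigma$. Unique continuation for elliptic equations with smooth coefficients \cite{Ar} gives $Z=0$ in $U$. Finally $\int_DF\cdot\nabla G\varphi=-\int_DA\nabla Z\cdot\nabla G\varphi=\int_DZ\varphi=0$.

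(b) Suppose $w\cdot\nabla V(x_0)=0$ for all $V\in\mathcal H$, and let $Z$ solve $LZ=w\cdot\nabla\delta_{x_0}$, $Z|_{\pr D}=0$. By Green's formula the Cauchy data of $Z$ vanish on $\Sigma$, so $Z=0$ in the connected set $D\setminus\{x_0\}$. The operator $L$ maps a nonzero distribution supported at a point to one of order at least two. Hence $Z=0$ and $w=0$.
\end{proof}

\section{Small and large data asymptotics}\label{asymptotics}

In this section $Q_\gamma$ refers to the domain $\dom$. It is finite on $C^\infty(\pr\dom)$, since $v_f\in C^1(\overline\dom)$ by \cite[Theorem 1]{Lie}. Put $E_0(f)=\frac1p\int_\dom|\nabla v_f|^p\dd x$, which does not depend on $\gamma$.

\begin{lem}\label{lem-asymptotics}
For $f,g\in C^\infty(\pr\dom)$,
\begin{equation}\label{eq-E}
E_\gamma(f+g)-E_\gamma(f)=\int_0^1\langle\Lambda_\gamma(f+sg),g\rangle\dd s,\qquad E_\gamma(0)=0,
\end{equation}
and
\begin{equation}\label{eq-limit}
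Q_\gamma(f)=\lim 2t^{-2}\big(E_\gamma(tf)-t^pE_0(f)\big),
\end{equation}
where $t\to0^+$ if $p<2$ and $t\to\infty$ if $p>2$.
\end{lem}

\begin{proof}
Convexity of the integrand in \eqref{eq-energy} and the weak equation give
\begin{equation*}
E_\gamma(f+s'g)\geq E_\gamma(f+sg)+(s'-s)\langle\Lambda_\gamma(f+sg),g\rangle.
\end{equation*}
So $s\mapsto E_\gamma(f+sg)$ is convex, with subgradient $\langle\Lambda_\gamma(f+sg),g\rangle$. This proves \eqref{eq-E}.

Let $\epsilon=t^{2-p}$, so that $\epsilon\to0$ in both cases, and let $w_\epsilon=u_{tf}/t$. The expression under the limit in \eqref{eq-limit} equals
\begin{equation*}
m_\epsilon=\frac2\epsilon\Big(\frac1p\int_\dom|\nabla w_\epsilon|^p\dd x-E_0(f)\Big)+\int_\dom\nabla w_\epsilon\cdot\gamma\nabla w_\epsilon\dd x.
\end{equation*}
Both terms are nonnegative. Using $tv_f$ as a competitor in \eqref{eq-energy} gives $m_\epsilon\leq Q_\gamma(f)$. Thus $w_\epsilon$ is bounded in $W^{1,q}(\dom)$, and its $p$-energy tends to the minimum $E_0(f)$. Every weak limit point is then the unique minimizer $v_f$. Weak lower semicontinuity of the second term gives $\liminf m_\epsilon\geq Q_\gamma(f)$.
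\end{proof}

In particular, \eqref{eq-data} implies that $E_{\gamma_j}(t(f_0+g))-E_{\gamma_j}(tf_0)$ is the same for $j=1,2$. With $h=\gamma_1-\gamma_2$ it follows that
\begin{equation}\label{eq-constant}
Q_h(f_0+g)=Q_h(f_0),\quad\forall g\in C_c^\infty(\Gamma).
\end{equation}

\section{Special solutions}\label{special}

Fix a unit vector $k\in\R^n$. For $z\in\R^n\setminus\{0\}$, call $\eta\in\R^n$ \emph{admissible} if
\begin{equation*}
k\cdot A(z)\eta=0,\quad\eta\cdot A(z)\eta=k\cdot A(z)k.
\end{equation*}
This says that $(k+i\eta)\cdot A(z)(k+i\eta)=0$. For such $\eta$ put $N=k\otimes k+\eta\otimes\eta$ and
\begin{equation}\label{eq-T}
T(z,\eta)=N-\frac{k\cdot(B(z):N)}{k\cdot A(z)k}\,z\odot k.
\end{equation}
Neither admissibility nor $T$ changes if $z$ is multiplied by a positive number.

Let $\mu\perp k$ be a unit vector, let $P$ be the plane spanned by $k,\mu$, and take
\begin{equation}\label{eq-z-eta}
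z=k\cos\theta+\mu\sin\theta,\quad
\eta=\frac{(1+(p-2)\cos^2\theta)\mu-(p-2)\cos\theta\sin\theta\,k}{\sqrt{p-1}}.
\end{equation}
Then $\eta$ is admissible. Let $A_P$ be the restriction of $A$ to $P$, and $I_P$ the orthogonal projection onto $P$. Since $k,\eta$ are $A_P$-orthogonal and have equal $A_P$-length, $N=(k\cdot Ak)A_P^{-1}$. For $z\in P$ we have $\det A_P(z)=(p-1)|z|^{2(p-2)}$. The quotient in \eqref{eq-T} is therefore
\begin{equation}\label{eq-quotient}
A_P^{-1}:(k\cdot\nabla_z)A_P=k\cdot\nabla_z\log\det A_P=2(p-2)\cos\theta,
\end{equation}
and $T(z,\eta)$ equals
\begin{equation*}
T_\theta=\big(1+(p-2)\cos^2\theta\big)\Big(I_P-\frac{p-2}{p-1}z\otimes z\Big)-2(p-2)\cos\theta\;z\odot k.
\end{equation*}
In particular $T_0=(5-2p)k\otimes k+(p-1)\mu\otimes\mu$ and $T_{\pi/2}=k\otimes k+\frac1{p-1}\mu\otimes\mu$. Evaluating also at $\theta=\pm\pi/4$, we find
\begin{equation}\label{eq-invert}
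\begin{gathered}
k\otimes k=\frac{(p-1)^2T_{\pi/2}-T_0}{p^2-4},\qquad \mu\otimes\mu=(p-1)(T_{\pi/2}-k\otimes k),\\[5pt]
k\odot\mu=\frac{p-1}{(p-2)(3p-2)}\big(T_{-\pi/4}-T_{\pi/4}\big).
\end{gathered}
\end{equation}
The hypothesis $p\neq2$ is essential here.

\begin{lem}\label{lem-span}
Let $O\subset\R^n\setminus\{0\}$ be open and nonempty. The matrices $T(z,\eta)$, with $z\in O$ and $\eta$ admissible, span the symmetric matrices.
\end{lem}

\begin{proof}
Let the symmetric matrix $m$ be orthogonal to all of them. If the plane $P$ meets $O$, the trigonometric polynomial $m:T_\theta$ vanishes on an interval, hence identically. By \eqref{eq-invert}, $k\cdot mk=k\cdot m\mu=\mu\cdot m\mu=0$. These identities hold for $\mu$ in a nonempty open cone of $k^\perp$, hence for all $\mu\in k^\perp$. So $m=0$.
\end{proof}

\subsubsection*{Plane waves, and the proof of Theorem \ref{thm-formula}}

By Lemma \ref{lem-asymptotics}, $\Lambda_\gamma$ gives $Q_\gamma$. Let $\xi\in\R^n\setminus\{0\}$ and $k=\xi/|\xi|$, and take $z,\eta$ as in \eqref{eq-z-eta}. As in \cite{Car}, we linearize at $v=z\cdot x$ and use Calder\'on's exponentials. Put
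\begin{equation*}
V_\pm=e^{\frac{|\xi|}2(ik\pm\eta)\cdot x},\quad Y_\xi=-\frac i2(p-2)(z\cdot\xi)e^{i\xi\cdot x}.
\end{equation*}
Then $LV_\pm=0$ and $\nabla V_+\odot\nabla V_-=-\frac14|\xi|^2Ne^{i\xi\cdot x}$. By \eqref{eq-quotient}, $LY_\xi=-\nabla\cdot(B:\nabla V_+\otimes\nabla V_-)$. So $Y_\xi$ differs from the solution of \eqref{eq-Y} by the solution of $LV=0$ with the same trace as $Y_\xi$. Extend \eqref{eq-Q1} and \eqref{eq-Q2} to complex directions by linearity, and identify functions with their traces. We obtain
\begin{equation}\label{eq-Fourier}
T_\theta:\int_\dom e^{i\xi\cdot x}\gamma(x)\dd x=-\frac2{|\xi|^2}\Big(Q_\gamma''(z\cdot x)[V_+,V_-]+Q_\gamma'(z\cdot x)[Y_\xi]\Big).
\end{equation}
By \eqref{eq-invert}, the values $\theta=0,\pm\pi/4,\pi/2$ give the components $k\cdot\hat\gamma k$, $k\cdot\hat\gamma\mu$, $\mu\cdot\hat\gamma\mu$ of the Fourier transform $\hat\gamma(\xi)=\int_\dom e^{i\xi\cdot x}\gamma\dd x$, for every $\mu\perp k$. Polarization in $\mu$ gives the remaining ones. \qed

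\subsubsection*{Solutions in two variables}

Fix $r_0>0$ and put
\begin{equation*}
\omega(x)=k\cdot x-\frac{|x|^2}{2r_0},\quad K_\epsilon=\{x\in\R^n:\omega(x)\leq\epsilon\}.
\end{equation*}
Thus $K_0$ is the complement of the open ball with center $r_0k$ and radius $r_0$. For a function $\Phi(x,y)$ write
\begin{equation*}
\Pi\Phi(x)=(\nabla_x\odot\nabla_y\Phi)(x,x).
\end{equation*}
If $\Phi=V(x)W(y)$, this is $\nabla V\odot\nabla W$.

\begin{prop}\label{prop-WKB}
Let $v_l$, $1\leq l\leq n(n+1)/2$, be real analytic near $0$, with $z_l=\nabla v_l(0)\neq0$. Let $\eta_l$ be admissible for $z_l$, and suppose the matrices $T(z_l,\eta_l)$ are a basis of the symmetric matrices. Denote by $A_l,B_l,L_l$ the objects $A,B,L$ formed with $v_l$.

Then there are constants $r,c_1,C_1,\epsilon_0>0$ and a real polynomial $\psi$ with $\psi(0)=0$ for which the following holds. For each symmetric matrix $\Theta(x)$ with polynomial entries there are smooth functions $\Phi_l(x,y)$, $Y_l(x)$ on $|x|,|y|\leq r$, depending on $\lambda\geq1$, such that
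\begin{align}
\pr^\alpha\Phi_l&=O\big(\lambda^{|\alpha|}e^{\lambda(C_1\epsilon-(|x|^2+|y|^2)/4)}\big),\label{eq-W1}\\
\pr^\alpha L_{l,x}\Phi_l,\ \pr^\alpha L_{l,y}\Phi_l&=O\big(e^{\lambda(C_1\epsilon-c_1)}\big)\label{eq-W2}
\end{align}
for all $\alpha$, all $0\leq\epsilon\leq\epsilon_0$ and $x,y\in K_\epsilon$, and such that for $x\in K_0$
\begin{align}
|Y_l|+|\nabla Y_l|&=O\big(e^{-\lambda|x|^2/2}\big),\label{eq-W3}\\
L_lY_l+\nabla\cdot(B_l:\Pi\Phi_l)&=O(e^{-c_1\lambda}),\label{eq-W4}\\
\sum_l\big(\Pi\Phi_l+\nabla v_l\odot\nabla Y_l\big)&=e^{\lambda\psi}\Theta+O(e^{-c_1\lambda}).\label{eq-W5}
\end{align}
The estimates are uniform in $x,y$. The implied constants may depend on $\Theta$ and $\alpha$, but $r,c_1,C_1,\epsilon_0,\psi$ do not.
\end{prop}

\begin{proof}
We drop the index $l$ when only one background is involved, and we extend analytic functions holomorphically. Let $\zeta=(k+i\eta)/2$.

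\emph{Step 1: the phase.} Put $\psi_0=\omega-|x|^2$, so that $\nabla\psi_0(0)=k$ and $\psi_0\leq-|x|^2$ on $K_0$. On $\C^{2n}$ let $w=x-y$, and define
\begin{equation*}
S=\{k\cdot w=\eta\cdot w=0\},\quad\phi(x,y)=\tfrac12\big(\psi_0(x)+\psi_0(y)\big).
\end{equation*}
The subspace $S$ has codimension two and contains the diagonal. We solve
\begin{equation}\label{eq-eikonal}
\nabla_x\Psi_0\cdot A(x)\nabla_x\Psi_0=0,\quad\nabla_y\Psi_0\cdot A(y)\nabla_y\Psi_0=0
\end{equation}
near $0$, with $\Psi_0|_S=\phi$. Let $p_1=\xi_x\cdot A(x)\xi_x$ and $p_2=\xi_y\cdot A(y)\xi_y$. Over $S$, the covectors which agree with $\mathrm d\phi$ on $S$ are $\mathrm d\phi+\alpha\,\mathrm d(k\cdot w)+\beta\,\mathrm d(\eta\cdot w)$. At the origin the choice $(\alpha,\beta)=(0,i/2)$ gives $(\zeta,\bar\zeta)$, where $p_1=p_2=0$. At this point
\begin{equation*}
\frac{\pr(p_1,p_2)}{\pr(\alpha,\beta)}=(k\cdot A(0)k)\begin{pmatrix}1&i\\-1&i\end{pmatrix}
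\end{equation*}
is invertible. So the equations $p_1=p_2=0$ determine $\alpha,\beta$ holomorphically on $S$, and we get an isotropic submanifold of dimension $2n-2$ in $\{p_1=p_2=0\}$. The same matrix shows that the projections
\begin{equation*}
X_1=(2A(0)\zeta,0),\quad X_2=(0,2A(0)\bar\zeta)
\end{equation*}
of the two Hamilton vectors span a complement of $S$. Since $p_1,p_2$ depend on different variables, they Poisson commute. The flow-out of the isotropic submanifold under their Hamilton flows is thus Lagrangian, lies in $\{p_1=p_2=0\}$, and projects biholomorphically to a neighborhood of $0$. It is the graph of $\mathrm d\Psi_0$ for the required $\Psi_0$. We can write
\begin{equation*}
\Psi_0=\phi+(k\cdot w)\alpha+(\eta\cdot w)\beta,
\end{equation*}
now with $\alpha,\beta$ holomorphic near $0\in\C^{2n}$, $\alpha(0)=0$, $\beta(0)=i/2$.

Let $x,y\in K_0$ be near $0$, and put $d^2=|x|^2+|y|^2$, $s=-\phi$, $\tau=\eta\cdot w/2$. Then $s\geq d^2/2$ and $|k\cdot w|\leq|\psi_0(x)|+|\psi_0(y)|+O(d^2)=O(s)$. Hence
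\begin{equation*}
|\Psi_0+s-i\tau|\leq Cd(s+|\tau|).
\end{equation*}
Since $Cd|\tau|\leq s/4+2C^2\tau^2$, for small $d$ we have
\begin{equation*}
\re\Psi_0\leq-\tfrac34s+Cds+2C^2\tau^2,\quad\re\Psi_0^2\leq2s^2-\tfrac12\tau^2.
\end{equation*}
Choose one number $M\geq4C^2$ that serves for all $l$, and define
\begin{equation*}
\Psi=\Psi_0+M\Psi_0^2,\quad\psi=\psi_0+M\psi_0^2.
\end{equation*}
Then $\Psi$ also solves \eqref{eq-eikonal}, its gradient at $0$ is $(\zeta,\bar\zeta)$, and $\Psi(x,x)=\psi(x)$, where $\psi$ \emph{does not depend on $l$}. Moreover $\re\Psi\leq-s/2\leq-d^2/4$ for small $d$. If $x\in K_\epsilon$ is near $0$ and $\epsilon$ is small, then $x-2\epsilon k\in K_0$. So near $0$
\begin{equation}\label{eq-RePsi}
\re\Psi(x,y)\leq C_1\epsilon-\tfrac14(|x|^2+|y|^2),\quad x,y\in K_\epsilon.
\end{equation}

\emph{Step 2: norms for formal amplitudes.} We use a variant of the formal norms of \cite{BoKr}, \cite{Sj}. For a power series $b$ at the origin, in any number of variables, let $|b|_m=\max_{|\alpha|=m}|\pr^\alpha b(0)|$. For a formal series $a=\sum_{j\geq0}\lambda^{-j}a_j$, a small $\rho>0$, and an integer $e\geq0$, let
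\begin{equation*}
\|a\|_{(e)}=\sum_{j,m\geq0}\frac{\rho^{m+2j}}{(m+j+e)!}|a_j|_m.
\end{equation*}
The series of finite norm form a Banach space. Setting some of the variables equal to zero does not increase the norm, and neither does adding dummy variables. Let $\mathcal I$ be integration from $0$ in one of the variables, and $\pr$ differentiation in one of them. Shifting indices gives
\begin{equation}\label{eq-rules}
\begin{aligned}
\|a\|_{(e+1)}&\leq\|a\|_{(e)},&\|\pr a\|_{(e+1)}&\leq\rho^{-1}\|a\|_{(e)},\\
\|\mathcal Ia\|_{(e)}&\leq\rho\|a\|_{(e+1)},\quad&\|\lambda^{-1}a\|_{(e)}&=\rho^2\|a\|_{(e+1)}.
\end{aligned}
\end{equation}
If $b$ is holomorphic near $0$, Leibniz's rule gives $|ba_j|_{m'}\leq\sum_{i+m=m'}\binom{m+i}i|b|_i|a_j|_m$. Since $\binom{m+i}i\frac{(m+j+e)!}{(m+i+j+e)!}\leq\frac1{i!}$, Cauchy's estimates imply, for small $\rho$,
\begin{equation}\label{eq-mult}
\|ba\|_{(e)}\leq\Big(\sum_{i\geq0}\frac{\rho^i|b|_i}{i!}\Big)\|a\|_{(e)}\leq(|b(0)|+C_b\rho)\|a\|_{(e)}.
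\end{equation}
Below, $O(\rho)$ denotes an operator whose norm with respect to $\|\cdot\|_{(0)}$ is at most $C\rho$, with $C$ independent of $\rho$. For example, $\lambda^{-1}\pr=O(\rho)$, and multiplication by $b$ is $b(0)+O(\rho)$.

\emph{Step 3: the transport equations.} By \eqref{eq-eikonal},
\begin{equation*}
P_1:=\lambda^{-1}e^{-\lambda\Psi}L_xe^{\lambda\Psi}=2A(x)\nabla_x\Psi\cdot\nabla_x+(L_x\Psi)+\lambda^{-1}L_x.
\end{equation*}
Define $P_2$ in the same way with $L_y$. The operators $P_1,P_2$ commute, because $L_x,L_y$ do. Choose complex linear coordinates $(x',t_1,t_2,u)$ on $\C^{2n}$ by writing a point as $(x',x')+t_1X_1+t_2X_2+u$, with $u$ in a complement of the diagonal in $S$. The norms on $\C^{2n}$ are taken in these coordinates.

We have $P_i=\pr_{t_i}-F_i$, where $F_i$ is the sum of a vector field vanishing at $0$, a function, and $\lambda^{-1}$ times a second order operator. By \eqref{eq-rules} and \eqref{eq-mult}, $\|F_ia\|_{(e+1)}\leq C\|a\|_{(e)}$. Let $\mathcal I_i$ be integration in $t_i$ from $0$. Given $\sigma=\sum\lambda^{-j}\sigma_j(x')$ with $\|\sigma\|_{(0)}<\infty$, the equation
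\begin{equation*}
a=\sigma+\mathcal I_1F_1a+\mathcal I_2\big((F_2a)|_{t_1=0}\big)
\end{equation*}
is solved for small $\rho$ by a Neumann series, and $a=(1+O(\rho))\sigma$. Differentiation gives $P_1a=0$ and $(P_2a)|_{t_1=0}=0$. Then $\tilde a=P_2a$ satisfies $P_1\tilde a=0$ and $\tilde a|_{t_1=0}=0$, that is, $\tilde a=\mathcal I_1F_1\tilde a$. We have $\|\tilde a\|_{(1)}<\infty$, and $\mathcal I_1F_1$ is also a contraction for this norm. So $\tilde a=0$, and
\begin{equation}\label{eq-formal1}
P_1a=P_2a=0.
\end{equation}

\emph{Step 4: combining the backgrounds.} Put
\begin{equation*}
\nabla_x^\lambda=\nabla_x\Psi+\lambda^{-1}\nabla_x,\quad\nabla_y^\lambda=\nabla_y\Psi+\lambda^{-1}\nabla_y,\quad\nabla^\lambda=\nabla\psi+\lambda^{-1}\nabla.
\end{equation*}
The first two act on $\C^{2n}$ and the third on $\C^n$. They equal $\zeta+O(\rho)$, $\bar\zeta+O(\rho)$ and $k+O(\rho)$ respectively. Since $\zeta\odot\bar\zeta=N/4$,
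\begin{equation*}
\mathcal M\sigma:=(\nabla_x^\lambda\odot\nabla_y^\lambda a)|_{x=y}=\big(\tfrac14N+O(\rho)\big)\sigma.
\end{equation*}
The operator $\nabla^\lambda\cdot A\nabla^\lambda=k\cdot A(0)k+O(\rho)$ is invertible for small $\rho$. So there is a unique $b$ of finite norm with
\begin{equation}\label{eq-formal2}
\nabla^\lambda\cdot\big(A\nabla^\lambda b+B:\mathcal M\sigma\big)=0.
\end{equation}
Comparing with \eqref{eq-T}, we see that
\begin{equation*}
\mathcal T\sigma:=\mathcal M\sigma+\nabla v\odot\nabla^\lambda b=\big(\tfrac14T(z,\eta)+O(\rho)\big)\sigma.
\end{equation*}
The matrices $T(z_l,\eta_l)$ are a basis. We can therefore fix $\rho$ so small that $(\sigma_l)\mapsto\sum_l\mathcal T_l\sigma_l$ is an isomorphism onto the space of symmetric matrix valued series of finite norm. A polynomial $\Theta$ has finite norm, so there are $\sigma_l$ with
\begin{equation}\label{eq-formal3}
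\sum_l\mathcal T_l\sigma_l=\Theta.
\end{equation}

\emph{Step 5: truncation.} If $\|a\|_{(0)}<\infty$, then
\begin{equation*}
|a_j|_m\leq\|a\|_{(0)}\,m!\,j!\,(2/\rho)^m(2/\rho^2)^j.
\end{equation*}
So all the $a_j$ are holomorphic in one neighborhood of $0$, depending only on $\rho$ and the coordinates, and there $|a_j|\leq2\|a\|_{(0)}\,j!\,(2/\rho^2)^j$. Let $j_\lambda=\lfloor\rho^2\lambda/6\rfloor$. For $j\leq j_\lambda$ we get $\lambda^{-j}|a_j|\leq2\|a\|_{(0)}3^{-j}$. By Cauchy's estimates, the sum $a^\lambda=\sum_{j\leq j_\lambda}\lambda^{-j}a_j$ and each of its derivatives are bounded uniformly in $\lambda$ on a smaller fixed neighborhood.

Apply this to the series $a_l,b_l$ obtained from $\sigma_l$. Equations \eqref{eq-formal1}, \eqref{eq-formal2}, \eqref{eq-formal3} are linear in $a_l,b_l$. They involve only restriction to the diagonal and differential operators that are polynomials of degree at most three in $\lambda^{-1}$. The truncated sums therefore satisfy them up to terms coming from indices $j_\lambda-3<j\leq j_\lambda$. These terms and all their derivatives are $O(3^{-j_\lambda})$. Put
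\begin{equation*}
\Phi_l=\lambda^{-2}e^{\lambda\Psi_l}a_l^\lambda,\quad Y_l=\lambda^{-1}e^{\lambda\psi}b_l^\lambda.
\end{equation*}
Now \eqref{eq-W1}--\eqref{eq-W5} follow from \eqref{eq-RePsi}, with $c_1=\rho^2/6$ and with $r,\epsilon_0$ small. All these constants, and $C_1$, are determined before $\Theta$ is chosen.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{proof-main}

Let $D,\Sigma,v_*$ be as in Lemma \ref{lem-bump}, and extend $h=\gamma_1-\gamma_2$ by zero to $D$. Let $U$ be the connected component of $D\setminus\supp h$ that contains $D\setminus\overline\dom$. We must show that $U=D$.

\subsubsection*{The integral identity}

By a \emph{background} we mean a solution $v_*^g$ in $D$, with $g\in C_c^\infty(\Sigma)$ small in $C^{2,\alpha}$. The restriction of a background to $\dom$ has its trace in $f_0+C_c^\infty(\Gamma)$. By \eqref{eq-constant}, the integral $\int_Dh:\nabla v\otimes\nabla v\dd x$ has the same value for all backgrounds $v$. So at each of them \eqref{eq-Q1} and \eqref{eq-Q2} vanish for all $V_1,V_2\in\mathcal H$.

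Fix a background $v$, and let $R\in H_0^1(D)$ solve
\begin{equation}\label{eq-R}
LR=-\nabla\cdot(h\nabla v).
\end{equation}
The vanishing of \eqref{eq-Q1} and Lemma \ref{lem-Runge}(a) give $R=0$ in $U$. Testing \eqref{eq-R} with $Y$ and \eqref{eq-Y} with $R$, we get
\begin{equation*}
\int_Dh\nabla v\cdot\nabla Y\dd x=-\int_DA\nabla R\cdot\nabla Y\dd x=\int_D(B\cdot\nabla R):\nabla V_1\otimes\nabla V_2\dd x.
\end{equation*}
Put $H=h+B\cdot\nabla R$. This symmetric matrix is in $L^2(D)$ and vanishes in $U$. The vanishing of \eqref{eq-Q2} now reads
\begin{equation}\label{eq-H}
\int_DH:\nabla V_1\otimes\nabla V_2\dd x=0,\quad\forall V_1,V_2\in\mathcal H.
\end{equation}
Apply Lemma \ref{lem-Runge}(a) first with $F=H\nabla V_2$ and then with $F=H\nabla G\varphi_1$. It follows that \eqref{eq-H} remains true with $G\varphi_1,G\varphi_2$ in place of $V_1,V_2$, for all $\varphi_1,\varphi_2\in C_c^\infty(U)$.

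Let $\mathcal K\in\mathcal D'(D\times D)$ be the Schwartz kernel of the continuous bilinear form $(\varphi_1,\varphi_2)\mapsto\int_DH:\nabla G\varphi_1\otimes\nabla G\varphi_2\dd x$. We have shown that $\mathcal K=0$ in $U\times U$. Also
\begin{equation}\label{eq-K}
\int_DH:\Pi\Phi\dd x=\langle\mathcal K,L_xL_y\Phi\rangle,\quad\forall\Phi\in C_c^\infty(D\times D).
\end{equation}
Indeed this holds for $\Phi=\varphi_1(x)\varphi_2(y)$, because $GL\varphi_i=\varphi_i$, and such products span a dense subspace.

\subsubsection*{Vanishing near a point of contact}

Suppose $U\neq D$. Since $D$ is connected, some point of $U$ is closer to $D\setminus U$ than to $\pr D$. The largest open ball in $U$ centered at this point touches $\pr U$ at a point $x_0\in D$. Necessarily $x_0\in\supp h$. After a translation, $x_0=0$ and the ball is $\{\omega>0\}$, for suitable $k$ and $r_0$. For every background, $h$, $R$ and $H$ are supported in $K_0$.

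By Lemma \ref{lem-Runge}(b) and the inverse function theorem, the vectors $\nabla v(0)$, with $v$ a background, fill a neighborhood of $\nabla v_*(0)$. By Lemma \ref{lem-span} we can choose backgrounds $v_l$ and vectors $\eta_l$ satisfying the hypotheses of Proposition \ref{prop-WKB}. Decrease $r$ so that $\{|x|\leq r\}\subset D$. Put
\begin{equation*}
c=\tfrac13\min(c_1,r^2/16),
\end{equation*}
and fix $\epsilon\in(0,\epsilon_0]$ with $C_1\epsilon\leq c$. Let $\chi\in C_c^\infty(\{|x|<r\})$ be real and equal to $1$ for $|x|\leq r/2$. Let $\chi_\epsilon$ be smooth, equal to $1$ where $\omega\leq\epsilon/2$ and to $0$ where $\omega\geq\epsilon$.

Fix a polynomial $\Theta$ and an index $l$, which we omit for the moment. Apply \eqref{eq-K} to $\tilde\Phi=(\chi\chi_\epsilon)(x)(\chi\chi_\epsilon)(y)\Phi(x,y)$. Using
\begin{equation*}
L(\chi\chi_\epsilon u)=\chi\chi_\epsilon Lu+\chi[L,\chi_\epsilon]u+[L,\chi](\chi_\epsilon u)
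\end{equation*}
in both variables, we write $L_xL_y\tilde\Phi$ as a sum of nine terms, all supported in $K_\epsilon\times K_\epsilon$. The term containing $[L,\chi_\epsilon]$ in both variables has compact support in $U\times U$, so $\mathcal K$ annihilates it. Each of the other eight either contains $L_x\Phi$ or $L_y\Phi$, or is supported where $\max(|x|,|y|)\geq r/2$. By \eqref{eq-W1} and \eqref{eq-W2}, these are $O(e^{-c\lambda})$ in every $C^m$ norm. Since $\mathcal K$ has finite order on compact sets, $\int_DH:\Pi\tilde\Phi\dd x=O(e^{-c\lambda})$. Near $K_0$ we have $\chi_\epsilon=1$, and the terms in $\Pi\tilde\Phi$ with a derivative of $\chi$ are $O(e^{-c\lambda})$ on $K_0$. Therefore
\begin{equation*}
\int_D\chi^2(h+B\cdot\nabla R):\Pi\Phi\dd x=O(e^{-c\lambda}).
\end{equation*}
Next let $Y$ be the function from Proposition \ref{prop-WKB}. Testing \eqref{eq-R} with $\chi^2Y$ and using \eqref{eq-W3} gives
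\begin{equation*}
\int_D\chi^2(A\nabla R+h\nabla v)\cdot\nabla Y\dd x=O(e^{-c\lambda}).
\end{equation*}
Add the last two equations. The terms containing $R$ add up to
\begin{equation*}
\int_D\chi^2\nabla R\cdot(A\nabla Y+B:\Pi\Phi)\dd x=-\int_DR\,\nabla\cdot\big(\chi^2(A\nabla Y+B:\Pi\Phi)\big)\dd x.
\end{equation*}
This is $O(e^{-c\lambda})$ by \eqref{eq-W1}, \eqref{eq-W3} and \eqref{eq-W4}, because $R$ is supported in $K_0$. What remains is
\begin{equation*}
\int_D\chi^2h:\big(\Pi\Phi_l+\nabla v_l\odot\nabla Y_l\big)\dd x=O(e^{-c\lambda}).
\end{equation*}
Summing over $l$ and using \eqref{eq-W5}, we arrive at
\begin{equation}\label{eq-Laplace}
\int_De^{\lambda\psi}\chi^2\,h:\Theta\dd x=O(e^{-c\lambda}),\quad\lambda\to+\infty.
\end{equation}

Consider the entire function of exponential type
\begin{equation*}
F(\lambda)=\int_{\{\psi>-c\}}e^{\lambda(\psi+c)}\chi^2\,h:\Theta\dd x.
\end{equation*}
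It is bounded for $\re\lambda\leq0$. It is bounded for real $\lambda>0$ by \eqref{eq-Laplace}, since the corresponding integral over $\{\psi\leq-c\}$ is bounded. By the Phragm\'en--Lindel\"of theorem in the two right quadrants, $F$ is bounded on $\C$, hence constant. It tends to $0$ as $\lambda\to-\infty$, so
\begin{equation*}
F(0)=\int_{\{\psi>-c\}}\chi^2\,h:\Theta\dd x=0.
\end{equation*}
Here $c,\chi,\psi$ are independent of $\Theta$, and polynomials are dense in the continuous functions on $\supp\chi$. Hence $\chi^2h=0$ a.e.\ in $\{\psi>-c\}$. As $\psi(0)=0$, the matrix $h$ vanishes a.e.\ near $0$. This contradicts $0\in\supp h$. So $U=D$ and $\gamma_1=\gamma_2$ a.e. \qed

\section{Proof of Theorem \ref{thm-local}}\label{proof-local}

By Theorem \ref{thm-main}, it suffices to find a noncritical solution with trace in $C_c^\infty(\Gamma)$. We use the comparison principle, the strong maximum principle and Hopf's lemma for $p$-harmonic functions \cite{Va}. A $p$-harmonic function $v$ with smooth trace is in $C^{1,\beta}(\overline\dom)$ for some $\beta>0$ \cite{Lie}. By Schauder theory it is smooth, up to the boundary, wherever $\nabla v\neq0$. So we only have to exclude critical points in $\overline\dom$.

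\subsubsection*{Star-shaped domains}

We adapt the dilation argument used for capacitary potentials, as in \cite{Le}. Assume that $0\in\Gamma$ and $s\dom\subset\dom$ for $0<s\leq1$. Then $x\cdot\nu(0)\leq0$ on $\overline\dom$. Let $y=\delta\nu(0)$, so that $|x-y|^2\geq|x|^2+\delta^2$ on $\overline\dom$. Define
\begin{equation*}
\phi(x)=F(|x-y|),\quad F(r)=\begin{cases}e^{-M/(2\delta-r)},&r<2\delta,\\0,&r\geq2\delta.\end{cases}
\end{equation*}
For small $\delta>0$ the trace of $\phi$ is nonconstant and belongs to $C_c^\infty(\Gamma)$. For large $M$ we have $(p-1)F''+(n-1)F'/r\geq0$ when $r\geq\delta$, so $\phi$ is $p$-subharmonic in $\dom$. Since $x\cdot(x-y)\geq|x|^2$, there is $c_2>0$ with
\begin{equation}\label{eq-barrier}
-x\cdot\nabla\phi\geq c_2|x|^2\phi\quad\text{on }\overline\dom.
\end{equation}

Let $v$ be $p$-harmonic with the same trace as $\phi$, and put $Z=-x\cdot\nabla v$. Then $v\geq\phi$, and $0<v<\phi(0)$ in $\dom$. By Hopf's lemma, $\nabla v\neq0$ at $0$ and at the boundary points where $\phi=0$. For $x\in\pr\dom$ and $0<s\leq1$,
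\begin{equation*}
v(sx)\geq\phi(sx)\geq\phi(x)=v(x).
\end{equation*}
Differentiating at $s=1$ gives $Z\geq c_2|x|^2\phi$ on $\pr\dom$. Thus $\nabla v\neq0$ on all of $\pr\dom$. The function $v(s\,\cdot)$ is $p$-harmonic in $\dom$, so comparison gives $v(sx)\geq v(x)$ in $\dom$, and $Z\geq0$.

Choose $r>0$ so small that $\dom\cap\{|x|<2r\}$ is connected and that $\nabla v\neq0$ and $\phi>0$ on its closure. In this set $Z$ solves the linearized equation $LZ=0$, and $Z$ is positive at the points of $\pr\dom$ with $0<|x|<2r$. By the strong maximum principle, $Z>0$ on $\overline\dom\cap\{0<|x|<2r\}$. Choose $0<a\leq c_2r^2/4$ such that $Z\geq av$ on $\overline\dom\cap\{r/2\leq|x|\leq r\}$. We claim that
\begin{equation}\label{eq-dilation}
v(sx)\geq s^{-a}v(x),\quad\tfrac12\leq s\leq1,
\end{equation}
on the boundary of $\dom\cap\{|x|>r\}$. On $|x|=r$ this follows by integrating $Z\geq av$ along rays. For $x\in\pr\dom$ with $|x|\geq r$, \eqref{eq-barrier} gives $v(sx)\geq\phi(sx)\geq s^{-a}\phi(x)$. By comparison, \eqref{eq-dilation} holds throughout $\dom\cap\{|x|>r\}$. Differentiating at $s=1$, we find $Z\geq av>0$ there. So $v$ has no critical points in $\overline\dom$.

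\subsubsection*{Simply connected planar domains}

Choose $0\leq f\in C_c^\infty(\Gamma)$ such that $\{f>0\}$ is an open arc, on which the only critical point of $f$ is its maximum. Let $v=v_f$. By Hopf's lemma, $\nabla v$ is a positive multiple of $-\nu$ where $f=0$, and a positive multiple of $\nu$ at the maximum. Traverse $\pr\dom$ counterclockwise. The tangential component of $\nabla v$ is positive on the part of the arc before the maximum, and negative on the part after it. So $\nabla v\neq0$ on $\pr\dom$, and the angle from $\nu$ to $\nabla v$ passes from $\pi$ through $0$ to $-\pi$. Since $\nu$ turns by $2\pi$, the winding number of $\nabla v$ along $\pr\dom$ is zero.

The complex gradient $\pr_1v-i\pr_2v$ of a planar $p$-harmonic function is quasiregular \cite{Ma}. Its zeros are therefore isolated and have positive local degree. As the total degree is zero, there are none. This finishes the proof of Theorem \ref{thm-local}. \qed

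\end{document}
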